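\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}

\begin{document}

\title{An Optimal Algorithm for Weighted Line-Separable Single-Intersection Disk Coverage and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of $n$ points and $S$ a set of $m$ weighted disks in the plane. We seek a minimum-weight subset of $S$ that covers $P$. We assume that a line separates $P$ from the disk centers, and that any two disk boundaries meet at most once on the side of $P$. We solve this problem deterministically in $O((n+m)\log\min\{n,m\})$ time, which is optimal in the algebraic decision tree model. The best earlier bound, $O((n+m)\log(n+m)+m\log m\log n)$, applied only to unweighted disks. For $m=n$, our result lowers the time for weighted line-separable unit disks and for weighted lower half-planes from $O(n^{3/2}\log^2 n)$ to $O(n\log n)$, and the time for weighted line-constrained disks from roughly quadratic to $O(n\log n)$. We also show that without the intersection condition, a near-linear algorithm, even for unweighted disks, would solve Hopcroft's problem on integer inputs in roughly $n^{8/7}$ time.
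\end{abstract}

\keywords{disk coverage, line-separable, weighted, line-constrained, half-planes}

\section{Introduction}
\label{sec:intro}

In the {\em disk coverage} problem we are given a set $P$ of $n$ points and a set $S$ of $m$ disks in the plane, each disk with a positive weight. The goal is a subset of $S$ of minimum total weight whose union contains $P$. The problem is {\em unweighted} if all weights are equal. It is NP-hard already for unweighted disks of a common radius, called {\em unit disks}~\cite{FG}.

An instance is {\em line-separable} if a line $\ell$ has $P$ on one side and all disk centers on the other. For unweighted unit disks, this version was solved in $O(m^2n)$ time by Amb\"uhl et al.~\cite{AEMN}, in $O(nm+n\log n)$ time by Claude et al.~\cite{Claude}, and in $O((n+m)\log(n+m))$ time by Liu and Wang~\cite{LW}. Liu and Wang also allowed different radii, subject to the {\em single-intersection condition}: no two disk boundaries share more than one point in the closed half-plane bounded by $\ell$ that contains $P$. Their main theorem solves the unweighted problem under this condition in $O((n+m)\log(n+m)+m\log m\log n)$ time. They could remove the last term only when comparisons alone are counted. For weighted unit disks, the best known bound is $O(n\sqrt m\log^2m+(n+m)\log(n+m))$~\cite{LWweighted}.

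In the {\em line-constrained} version, the centers lie on $\ell$ and the points are unrestricted. The theorem of~\cite{LW} gives the best known unweighted bound. For weighted disks, Pedersen and Wang~\cite{PW} obtained $O((n+m)\log(n+m)+\kappa\log m)$ time, where the number $\kappa$ of intersecting pairs of disks may be quadratic.

One may also cover $n$ points by $n$ half-planes. If all half-planes are lower ones, the unweighted problem has complexity $\Theta(n\log n)$~\cite{LW,WX}, and the weighted problem is solvable in $O(n^{3/2}\log^2n)$ time~\cite{LWweighted}. For arbitrary half-planes, the known bounds are $O(n^{4/3}\log^{O(1)}n)$ without weights~\cite{WX} and $O(n^{7/2}\log^2n)$ with weights~\cite{LWweighted}.

\subsection{Our result}

Let $\mu=\min\{n,m\}$, and assume $\mu\geq2$. In Section~\ref{sec:cover} we solve the {\em weighted} line-separable single-intersection problem in $O((n+m)\log\mu)$ time on the real RAM. We also prove a matching lower bound, which holds even for unweighted unit disks.

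Like Pedersen and Wang~\cite{PW}, we reduce the problem to covering points on a line by intervals. Their reduction may create $\Theta(nm)$ intervals. For unweighted half-planes, Wang and Xue~\cite{WX} used the upper envelope to select a single interval for each half-plane. We extend their idea to weights by inserting the disks from lightest to heaviest and charging intervals to changes in the envelope. This leaves $O(n+m)$ intervals.

To compute the intervals, we must decide many times whether a disk contains a group of points. As in~\cite{LW}, we use farthest Voronoi diagrams. Point location in these diagrams is the source of the extra logarithm in~\cite{LW}. We replace it by two scans that run side by side, one looking for an uncovered point and the other for a proof of containment. Each test then takes constant amortized time.

\paragraph{\bf Unit disks, line-constrained disks, and lower half-planes.}
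The weighted coverage problem is solvable in $O((n+m)\log\mu)$ time in all three settings (Section~\ref{sec:special}). So is the weighted {\em hitting set} problem, in which the points carry the weights and every disk or half-plane must contain a chosen point. For line-constrained disks, the previous hitting set bounds were $O(m\log^2n+(n+m)\log(n+m))$ without weights~\cite{LWunhit} and roughly quadratic with weights~\cite{LWhit}.

\paragraph{\bf Arbitrary half-planes.}
For $m=n$, we obtain $O(n^3\log n)$ time for weighted coverage and $O(n^2\log n)$ time for weighted hitting set. The previous bounds were $O(n^{7/2}\log^2n)$~\cite{LWweighted} and $O(n^{5/2}\log^2n)$~\cite{LWminhit}, respectively.

\paragraph{\bf Dropping the single-intersection condition.}
The line-separable problem with arbitrary disks is solvable in polynomial time by the dynamic program of Chan and Grant~\cite{CG}, so one may hope for near-linear time there too. Section~\ref{sec:hard} gives evidence against this. {\em Hopcroft's problem} asks whether any of $M$ points lies on any of $M$ lines. The best bound we know for it is $O(M^{4/3})$~\cite{CZ}, which is optimal in a restricted model~\cite{Erickson}. We show that this exponent would drop, for integer inputs, if line-separable instances of size $N$ could be solved in $O(N^{7/6-\epsilon})$ time without weights, or in $O(N^{4/3-\epsilon})$ time with weights $1$ and $2$. These are reductions rather than unconditional lower bounds, and the exact complexity for arbitrary disks remains open.

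\section{Preliminaries}
\label{sec:pre}

We take $\ell$ to be the $x$-axis, with $P$ on or above it and the centers on or below it. Disks are closed, and $w(s)$ is the weight of a disk $s$. Disks that miss $\ell$ cover nothing and are discarded. The {\em chord} of $s$ is $s\cap\ell$, which we identify with an interval $[l(s),r(s)]$. A point $p$ has coordinates $x(p)$ and $y(p)$.

As in~\cite{LW}, we assume general position: no point of $P$ lies on $\ell$, the points have distinct $x$-coordinates, and the $2m$ chord endpoints are distinct. Symbolic perturbation achieves this without changing which disks cover which points. First enlarge the radii infinitesimally, with infinitely larger increments for longer chords, which preserves the single-intersection condition. Then move the points by still smaller amounts.

Let $p_1,\ldots,p_n$ be the points from left to right, and let $P[i,j]=\{p_i,\ldots,p_j\}$. Let $s_1,\ldots,s_m$ be the disks in order of {\em nondecreasing weight}, and let $S_t=\{s_1,\ldots,s_t\}$. The {\em lightest} disk with a given property is the one of smallest index. We also order the disks geometrically: $s$ {\em precedes} $s'$, written $s\prec s'$, if $l(s)<l(s')$.

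Let $s$ be any disk that crosses $\ell$ and has its center on or below $\ell$. For $x$ in its chord, let $f_s(x)$ be the height of its upper boundary. For other $x$, let $f_s(x)$ be minus the distance from $x$ to the chord. A point $p$ above $\ell$ lies in $s$ if and only if $y(p)\leq f_s(x(p))$.

\begin{lemma}\label{lem:cross}
Let $s$ and $s'$ be two such disks with $l(s)<l(s')$.
\begin{enumerate}
\item If $r(s)<r(s')$, then $f_{s'}-f_s$ has exactly one zero, is negative to its left, and is positive to its right.
\item If $r(s')<r(s)$ and $s,s'\in S$, then $f_{s'}\leq f_s$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By definition, $f_{s'}-f_s$ is negative for $x<\min\{l(s'),r(s)\}$ and positive for $x>\max\{l(s'),r(s)\}$. If $r(s)\leq l(s')$, it equals $2x-l(s')-r(s)$ in between. Otherwise, the chord of $s'$ has one endpoint inside $s$ and one outside. The two circles therefore meet both above and below $\ell$. As they share at most two points, they meet exactly once above $\ell$.

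(2) We have $f_{s'}<f_s$ outside the open interval $(l(s'),r(s'))$. If $f_{s'}>f_s$ somewhere inside it, the circles would meet twice above $\ell$. \qed
\end{proof}

For $s,s'\in S$, we say that $s'$ is {\em higher} than $s$ at $x$ if $f_{s'}(x)>f_s(x)$, or if the values are equal and $s'\prec s$. For each $x$ this is a total order on $S$. Lemma~\ref{lem:cross} gives the following.

\begin{observation}\label{obs:mono}
Let $s\prec s'$. If $s'$ is higher than $s$ at $x$, then it is higher at every $x'>x$. If $s$ is higher than $s'$ at $x$, then it is higher at every $x'<x$.
\end{observation}

\paragraph{\bf Owners and blocks.}
For a nonempty set $S'\subseteq S$, the {\em owner} of an index $i$ in $S'$ is the highest disk of $S'$ at $x(p_i)$. If any disk of $S'$ contains $p_i$, then its owner does. By Observation~\ref{obs:mono}, the owners of $1,\ldots,n$ are nondecreasing with respect to $\prec$. Hence the indices owned by one disk are consecutive. The nonempty intervals of indices obtained in this way are the {\em blocks} of $S'$.

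\section{The weighted line-separable single-intersection case}
\label{sec:cover}

A disk may cover many separate stretches of the sequence $p_1,\ldots,p_n$. The next definition identifies the stretches that we keep.

\begin{definition}
For $t\geq2$, a block of $S_{t-1}$ is {\em touched} by $s_t$ if it contains an index that $s_t$ owns in $S_t$, or if it is the last block whose owner precedes $s_t$. A pair $(s_t,k)$ with $p_k\in s_t$ is a {\em seed} if
\begin{itemize}
\item[(a)] $s_t$ is the lightest disk containing $p_k$, or
\item[(b)] $k$ is the first or the last index of a block touched by $s_t$.
\end{itemize}
The {\em run} of a seed $(s,k)$ is the maximal interval $[i,j]$ such that $k\in[i,j]$ and $P[i,j]\subseteq s$. Its weight is $w(s)$.
\end{definition}

\paragraph{\bf Algorithm description.}
\begin{enumerate}
\item Compute all seeds. If some point lies in no disk, report that there is no solution.
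\item Compute the run of every seed.
\item Find a minimum-weight set of runs covering $\{1,\ldots,n\}$, and return their disks.
\end{enumerate}

Section~\ref{sec:correct} proves that the output is optimal. Section~\ref{sec:impl} implements the algorithm in $O((n+m)\log(n+m))$ time, and Section~\ref{sec:range} reduces the logarithmic factor to $\log\mu$. Together they yield our main theorem.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points and $S$ a set of $m$ weighted disks, such that a line separates $P$ from the disk centers and the single-intersection condition holds. A minimum-weight subset of $S$ covering $P$ can be computed deterministically in $O((n+m)\log\min\{n,m\})$ time.
\end{theorem}

\subsection{Algorithm correctness}
\label{sec:correct}

\begin{lemma}\label{lem:seed}
If $s_t$ is the lightest disk containing all of $P[i,j]$, then there is a seed $(s_t,k)$ with $k\in[i,j]$. In particular, its run contains $[i,j]$.
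\end{lemma}
\begin{proof}
If some $p_k\in P[i,j]$ lies in no disk of $S_{t-1}$, then $(s_t,k)$ is a seed of type~(a). So assume that $S_{t-1}$ covers $P[i,j]$. Let $s$ and $s'$ be the owners of $i$ and $j$ in $S_{t-1}$. The indices $i$ and $j$ lie in different blocks, since otherwise $s$ would contain $P[i,j]$, contrary to the choice of $t$.

If $s_t$ is higher than $s$ at $x(p_i)$, then it touches the block of $i$, whose last index is in $[i,j]$. If $s_t$ is higher than $s'$ at $x(p_j)$, then it touches the block of $j$, whose first index is in $[i,j]$. Either way we have a seed of type~(b).

In the remaining case, $s$ is higher than $s_t$ at $x(p_i)$, and $s'$ is higher than $s_t$ at $x(p_j)$. If $s_t\prec s$, then by Observation~\ref{obs:mono} the disk $s$ stays higher to the right of $p_i$. It would then contain $P[i,j]$, which is impossible. Thus $s\prec s_t$, and symmetrically $s_t\prec s'$. Consequently, the last block whose owner precedes $s_t$ ends at an index in $[i,j-1]$. This again gives a seed of type~(b). \qed
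\end{proof}

\begin{lemma}
The algorithm returns a minimum-weight subset of $S$ covering $P$.
\end{lemma}
\begin{proof}
If a set of runs covers $\{1,\ldots,n\}$, then their disks cover $P$ and have no larger total weight. Conversely, let $S'$ be an optimal set of disks. For every block $[i,j]$ of $S'$, its owner $s$ contains $P[i,j]$. By Lemma~\ref{lem:seed}, some run of weight at most $w(s)$ contains $[i,j]$. Different blocks have different owners, so these runs cover $\{1,\ldots,n\}$ with total weight at most that of $S'$. \qed
\end{proof}

\subsection{Algorithm implementation}
\label{sec:impl}

\begin{lemma}\label{lem:findseeds}
There are at most $n+8m$ seeds, and they can be found in $O((n+m)\log(n+m))$ time.
\end{lemma}
\begin{proof}
There are at most $n$ seeds of type~(a). We find them with the tree of envelopes from~\cite[Lemma~5]{LW}, built here on the weight order. Take a balanced binary tree with leaves $s_1,\ldots,s_m$. At each node, store the upper envelope of the functions $f_s$ of its leaves. By Observation~\ref{obs:mono}, each disk is highest on at most one interval. Hence every envelope has linear size and is obtained from those of the children by a linear merge.

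Now send the sorted list $P$ down the tree. A point goes to the left child if it is on or below that child's envelope, and to the right child otherwise. One simultaneous scan handles all points at a node, so a level costs $O(n+m)$ time. Each point arrives at the lightest disk containing it, if there is one.

For type~(b), note that the indices owned by $s_t$ in $S_t$ form an interval, and all other indices keep their owners. So $s_t$ takes over entirely all but at most three of the blocks it touches. A disk that loses its entire block never owns an index again. Therefore at most $4m$ blocks are touched over all $t$, giving at most $8m$ seeds.

To find them, maintain the blocks in a balanced search tree. To insert $s_t$, find the last index $k$ whose owner precedes $s_t$, with $k=0$ if there is none. Since the owners in $S_t$ are nondecreasing, $s_t$ acquires a suffix of $[1,k]$ and a prefix of $[k+1,n]$. Visit the blocks leftward from $k$. If $s_t$ is higher than the owner at the first index of a block, it takes the whole block and we continue. Otherwise, we find the acquired part of that block by binary search and stop. The right side is symmetric. Each insertion and each touched block costs $O(\log(n+m))$ time. \qed
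\end{proof}

The next lemma is the core of the implementation. It uses the following standard facts. For a point set $Q$, the {\em farthest Voronoi cell} of $q\in Q$ is the possibly empty convex polygon
\[
V(q)=\{c:\ |cq|\geq|cq'|\text{ for all }q'\in Q\}.
\]
The cells have total complexity $O(|Q|)$ and can be computed in linear time from the convex hull of $Q$~\cite{AGSS}. The hull itself takes linear time if $Q$ is sorted.

\begin{lemma}\label{lem:batch}
Let $Q\subseteq P$ be sorted from left to right, and let $L$ be a list of disks of $S$ sorted by $\prec$, possibly with repetitions. In $O(|Q|+|L|)$ total time, we can determine for every disk of $L$ whether it contains $Q$.
\end{lemma}
\begin{proof}
Let $q_1,q_2,\ldots$ be the sorted points of $Q$. A negative answer is witnessed by one of these points. We first build a second list, whose elements witness positive answers.

\paragraph{\bf The pieces.}
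For $s\in S$ and $q\in Q$, let $D(s,q)$ be the disk whose boundary passes through $q$ and both endpoints of the chord of $s$. Its center $c(s,q)$ has $x$-coordinate $(l(s)+r(s))/2$ and $y$-coordinate
\[
h(s,q)=\frac{(x(q)-l(s))(x(q)-r(s))+y(q)^2}{2y(q)}.
\]
Expanding the equation of a circle shows the following.
\begin{itemize}
\item[($*$)] A disk with the same chord as $s$ contains $q$ if and only if its center has $y$-coordinate at least $h(s,q)$.
\end{itemize}

For a point $c$ on or below $\ell$, let $\sigma_q(c)=(x(c)-x(q))/(y(q)-y(c))$. This is the slope at $q$ of the circle through $q$ centered at $c$. It is constant along each ray from $q$.

Take the part of $V(q)$ on or below $\ell$, and cut it along the rays from $q$ through its vertices. We call the resulting closed regions the {\em pieces} of $q$. Each has constant complexity, and the ranges of $\sigma_q$ on two of them share at most an endpoint. List all pieces as $\pi_1,\pi_2,\ldots$, by increasing $x(q)$ and, for the same $q$, by decreasing $\sigma_q$. The list has length $O(|Q|)$. It can be built in linear time, because the boundary of a convex polygon splits into $O(1)$ chains on which $\sigma_q$ is monotone.

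A piece $\pi$ of $q$ {\em certifies} $s$ if $q\in s$ and $c(s,q)\in\pi$. This can be checked in $O(1)$ time.

\paragraph{\bf Claim 1.} {\em A disk $s\in S$ contains $Q$ if and only if some piece certifies $s$.}

If a piece of $q$ certifies $s$, then $c(s,q)\in V(q)$, so $D(s,q)$ contains $Q$. By ($*$), $q$ maximizes $h(s,\cdot)$ over $Q$. Since $q\in s$, another use of ($*$) gives $Q\subseteq s$. Conversely, suppose $Q\subseteq s$, and let $q$ maximize $h(s,\cdot)$. Then $D(s,q)$ contains $Q$, so $c(s,q)\in V(q)$. Also $h(s,q)\leq0$, because $q\in s$ and the center of $s$ is not above $\ell$. Hence $c(s,q)$ lies in a piece of $q$.

\paragraph{\bf Claim 2.} {\em Suppose $l(s')<l(s)$ and $r(s')<r(s)$. If $\pi_b$ certifies $s$ and $\pi_{b'}$ certifies $s'$, then $b'\geq b$.}

Let $\pi_b$ be a piece of $q$ and $\pi_{b'}$ a piece of $q'$. Put $D=D(s,q)$ and $D'=D(s',q')$. Both disks contain $Q$ and have their centers on or below $\ell$. They need not belong to $S$, but Lemma~\ref{lem:cross}(1) still applies. So $f_D-f_{D'}$ changes from negative to positive at a unique zero $x_0$. Since
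\[
f_D(x(q))=y(q)\leq f_{D'}(x(q))\quad\text{and}\quad f_{D'}(x(q'))=y(q')\leq f_D(x(q')),
\]
we have $x(q)\leq x_0\leq x(q')$. This proves the claim if $q\neq q'$.

If $q=q'$, the two circles meet at $q$. They are not tangent there, since then one disk would contain the other and their chords would be nested. Thus $f_D$ has strictly larger slope than $f_{D'}$ at $x_0$. In other words, $\sigma_q(c(s,q))>\sigma_q(c(s',q))$, and again $b'\geq b$.

\paragraph{\bf The two scans.}
Process the disks of $L$ by decreasing $l(\cdot)$. Maintain two indices $a$ and $b$, both initially $1$, and the most recently certified disk $s^*$, initially undefined. Let $s$ be the current disk.

If $s^*$ is defined and $r(s)\geq r(s^*)$, answer yes. This is correct, since either $s=s^*$ or Lemma~\ref{lem:cross}(2) gives $f_{s^*}\leq f_s$. Otherwise, perform the following tests for $d=0,1,2,\ldots$ until one succeeds, skipping a test if its index is out of range.
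\begin{enumerate}
\item If $q_{a+d}\notin s$, answer no and set $a\leftarrow a+d$.
\item If $\pi_{b+d}$ certifies $s$, answer yes and set $b\leftarrow b+d$ and $s^*\leftarrow s$.
\end{enumerate}
By Claim~1, any answer given is correct. It remains to show that some test succeeds.

Suppose $Q\subseteq s$. By Claim~1, some piece certifies $s$. If $s^*$ is undefined, then $b=1$ and the second test reaches that piece. Otherwise $\pi_b$ certifies $s^*$, and we have $l(s)<l(s^*)$ and $r(s)<r(s^*)$. By Claim~2, the piece has index at least $b$, so the second test succeeds in this case too.

For $Q\not\subseteq s$, the first test succeeds because of this invariant: {\em every unprocessed disk that misses a point of $Q$ misses a point $q_i$ with $i\geq a$.} The invariant holds initially. Suppose that processing a disk $s$ advances $a$ to $j$. Then $s$ contains $q_a,\ldots,q_{j-1}$ but not $q_j$. Let an unprocessed disk $s'$ miss $q_i$, where $a\leq i<j$. Then $s'\prec s$, and $s$ is higher than $s'$ at $x(q_i)$. By Observation~\ref{obs:mono}, $s$ is also higher at $x(q_j)$. Hence $s'$ misses $q_j$, and the invariant is preserved.

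Finally, a loop that stops at $d$ takes $O(1+d)$ time and increases $a+b$ by $d$. Since $a+b$ never decreases and is $O(|Q|)$, the total time is $O(|Q|+|L|)$. \qed
\end{proof}

\begin{lemma}\label{lem:runs}
The runs of all seeds can be computed in $O((n+m)\log(n+m))$ time.
\end{lemma}
\begin{proof}
We compute the right ends. The left ends are obtained by reflecting the input. For a seed $(s,k)$, let $e$ be the smallest index greater than $k$ with $p_e\notin s$, or $n+1$ if there is none.

Each seed keeps a counter $z<e$, initially $k$. A {\em test at level $h$} is made only when $2^h$ divides $z$. It succeeds if $z+2^h\leq n$ and $P[z+1,z+2^h]\subseteq s$, in which case $z$ increases by $2^h$. If it fails, then $e\leq z+2^h$.

Let $H=\lceil\log_2(n+1)\rceil$. First run rounds $h=0,\ldots,H-1$. In round $h$, a seed is tested at level $h$ if it has not failed yet and $z/2^h$ is odd. If it has still not failed after this round, then $2^{h+1}$ divides $z$. As $1\leq z<2^H$, every seed fails at some level $h_0$. Next run rounds $h=H-1,\ldots,0$, testing at level $h$ every seed with $h_0>h$. After such a test, $z<e\leq z+2^h$ and $2^h$ divides $z$. At the end, $e=z+1$ for every seed.

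Within a round, any two tested sets of points are equal or disjoint. Sort the seeds once by the order $\prec$ of their disks. In each round, one pass over this list distributes the tests among the point sets and keeps every sublist sorted. By Lemma~\ref{lem:batch}, each of the $2H$ rounds then takes $O(n+m)$ time. \qed
\end{proof}

Step~3 is a weighted interval coverage problem with $n$ points and $O(n+m)$ intervals. Dynamic programming solves it in $O((n+m)\log(n+m))$ time~\cite{PW}. With Lemmas~\ref{lem:findseeds} and~\ref{lem:runs}, the whole algorithm runs within this bound.

\subsection{The dependence on $n$ and $m$}
\label{sec:range}

If $n+m\leq\mu^3$, the bound above is already $O((n+m)\log\mu)$. Otherwise we first shrink the larger input set. A point $p$ lies in the disk with center $c$ and radius $\rho$ if and only if
\[
|p|^2-2c\cdot p+(|c|^2-\rho^2)\leq0 .
\]
This expression is affine in $(p,|p|^2)\in\mathbb R^3$ and also in $(c,|c|^2-\rho^2)\in\mathbb R^3$. So we may view the smaller input set as $\mu$ planes in $\mathbb R^3$ and the larger one as points.

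After $O(\mu^3)$ preprocessing time, a point can be located in the arrangement of these planes in $O(\log\mu)$ time~\cite{Chazelle}. Objects in the same face have the same containment relations. We keep one object for each face, choosing the lightest if the objects are disks. The remaining instance is equivalent to the original one, satisfies the single-intersection condition, and has size $O(\mu^3)$. We solve it in $O(\mu^3\log\mu)=O((n+m)\log\mu)$ time. This proves Theorem~\ref{thm:main}.

\paragraph{\bf A lower bound.}
Wang and Xue~\cite{WX} proved an $\Omega(n\log n)$ bound for $n$ points and $n$ half-planes. The same tool gives a bound for unequal sizes.

\begin{theorem}
For all $n$ and $m$ above an absolute constant, computing the optimal value requires $\Omega((n+m)\log\mu)$ time in the algebraic decision tree model. This holds even for unweighted unit disks with all points and centers on $\ell$.
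\end{theorem}
\begin{proof}
By Ben-Or's theorem~\cite{BenOr}, deciding membership in a subset of $\mathbb R^d$ with $C$ connected components requires depth $\Omega(\log C)-O(d)$. Let $k=\lfloor\mu/2\rfloor$. Below, all radii are $1$, the index $i$ ranges over $1,\ldots,k$, and fixed objects are repeated if needed to reach the sizes $n$ and $m$.

If $n\geq m$, center disks at all $3i$ and $3i+3/2$. Place points at all $3i$, and $d=n-k$ free points in $[3,3k]$. The optimal value is $k$ exactly when every free point is within distance $1$ of some $3i$.

If $m>n$, place a point and a disk center at each $3i/2$, and $d=m-k$ free centers in $[3/2,3k/2]$. The optimal value is $k$ exactly when no disk covers two distinct points. This means that every free center is at distance less than $1/2$ from a point.

In both cases, the inputs with optimal value $k$ form $k^d$ components, and $d\geq(n+m)/4$. \qed
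\end{proof}

\section{Unit disks, line-constrained disks, and half-planes}
\label{sec:special}

\begin{corollary}\label{cor:special}
Weighted coverage and weighted hitting set are solvable in $O((n+m)\log\mu)$ time for line-separable unit disks, for line-constrained disks, and for lower half-planes.
\end{corollary}
\begin{proof}
We begin with coverage. As observed in~\cite{LW}, line-separable unit disks satisfy the single-intersection condition. So do line-constrained disks, once the points below $\ell$ are reflected in $\ell$. For lower half-planes, replace each point $(x,y)$ by $(x,\sqrt{y+C-x^2})$. Replace each half-plane $y\leq ax+b$ by the disk $x^2+y^2\leq ax+b+C$. For a large enough $C$, this is a line-constrained instance with the same containment relations.

Now consider hitting set. For unit disks, exchanging points and centers gives a coverage instance. For lower half-planes, we exchange the roles by rewriting $y\leq ax+b$ as $-b\leq xa-y$. Finally, the map $(x,y)\mapsto(x,x^2+y^2)$ turns containment in disks centered on $\ell$ into containment in lower half-planes. \qed
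\end{proof}

\begin{corollary}
For $n$ points and $n$ arbitrary half-planes, weighted coverage is solvable in $O(n^3\log n)$ time, and weighted hitting set in $O(n^2\log n)$ time.
\end{corollary}
\begin{proof}
Pedersen and Wang~\cite{PW} reduce weighted coverage to $O(n^2)$ weighted instances with only lower half-planes. This gives the first bound.

For hitting set, rotate the plane so that the points have distinct $x$-coordinates. Try each point $o$ as the leftmost point of the solution. Discard the half-planes containing $o$, and keep only the points to the right of $o$. With $o$ as the origin, every remaining half-plane has the form $\alpha x+\beta y\geq1$. For $x>0$, this is equivalent to $1/x\leq\beta(y/x)+\alpha$. In the coordinates $(y/x,1/x)$ all half-planes are lower ones, so each choice of $o$ takes $O(n\log n)$ time by Corollary~\ref{cor:special}. \qed
\end{proof}

\section{The line-separable case with arbitrary disks}
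\label{sec:hard}

We now drop the single-intersection condition and reduce from Hopcroft's problem. We take the point coordinates and the coefficients of the line equations to be integers, of any size.

Vertical lines are handled by sorting. For a point $(u,v)$ and a line $y=\alpha x+\beta$, define the {\em residual} as $\alpha u+\beta-v$. We stretch the $y$-axis by the largest absolute value of an input coefficient, and translate horizontally. Then every nonzero residual has absolute value at least $1$, and every point has $u\geq1$. We call such an instance {\em normalized}.

\begin{lemma}\label{lem:gadget}
Consider $K$ normalized instances, each with $k\geq2$ lines (possibly repeated) and at most $k$ points. In $O(Kk\log(Kk))$ time we can build a line-separable instance of size $O(Kk)$, whose disks are divided into {\em bases} and {\em windows}, with the following properties.
\begin{enumerate}
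\item Every cover uses at least $2K$ windows.
\item There is a cover by $2K$ windows and at most one base if and only if one of the $K$ instances has an incidence.
\item If $K\geq k$, there is no cover by $2K+1$ windows alone.
\end{enumerate}
\end{lemma}
\begin{proof}
We first use regions $y\leq g(x)$, where $g$ is a quadratic polynomial, and convert them to disks at the end.

Sort the lines of each instance by slope. Add $c/(8ku_{\max})$ to the $c$-th slope, where $u_{\max}$ is the largest value of $u$. The slopes within an instance are now strictly increasing. A residual $e$ now satisfies $|e|\leq1/8$ for a pair that was incident, and $|e|\geq7/8$ for any other pair. Let $B\geq1$ bound all values $|u|,|v|,|\alpha|,|\beta|$, and let $\delta=1/(16B^3)$.

\paragraph{\bf Test points and bases.}
For the $c$-th line $y=\alpha x+\beta$ of instance $i$, create two {\em test points}
\[
t_{2i-1,c}=(4i-1+\delta\alpha,\ \beta-\tfrac12),\qquad t_{2i,c}=(4i+1+\delta\alpha,\ -\beta-\tfrac12).
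\]
From left to right, the points $t_{j,c}$ appear in lexicographic order of $(j,c)$. For each point $(u,v)$ of instance $i$, create the base
\[
g(x)=\frac{u}{2\delta}\bigl((x-4i)^2-1\bigr)-v(x-4i).
\]
We have $g(4i\pm1+\delta\alpha)=\pm(\alpha u-v)+\delta\alpha(\alpha u/2-v)$, and the last term has absolute value at most $1/8$. Up to this error, $g(x)-y$ equals $1/2-e$ at $t_{2i-1,c}$ and $1/2+e$ at $t_{2i,c}$, where $e$ is the residual. So the base covers both test points exactly when the point and the line were incident. At both, $|g(x)-y|\geq1/4$.

A test point of another instance has $|x-4i|\geq2$. There $g(x)\geq|x-4i|\,(1/(2\delta)-B)\geq14B$. Hence the base covers all test points of all other instances, also with a margin of at least $1/4$.

\paragraph{\bf Blockers and windows.}
To the right of each $t_{j,c}$, and to the left of the next test point, place a point $b_{j,c}$ at least $1$ above every base. We call it a {\em blocker}. {\em Group $j$} is the sequence $t_{j,1},b_{j,1},\ldots,t_{j,k},b_{j,k}$. Group indices are taken modulo $2K$.

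For every $j$ and $c$, the window $W_{j,c}$ covers exactly the points strictly between $t_{j,c}$ and $t_{j+1,c}$ in the cyclic left-to-right order. These are the points whose $x$-coordinates lie inside a certain interval $[x_1,x_2]$ if $j<2K$, and outside it if $j=2K$. We choose $x_1$ and $x_2$ away from all $x$-coordinates of points. We use $g(x)=-G(x-x_1)(x-x_2)$ in the first case, and its negative in the second. For large $G$, the window covers the intended points, and $|g(x)-y|\geq1/4$ at every point.

\paragraph{\bf The three properties.}
The blocker $b_{j,k}$ is covered only by the windows $W_{j,c}$ with this value of $j$. So every cover contains a window $W_{j,c_j}$ for each $j$, which proves~(1). Within group $j$, these $2K$ windows leave uncovered
\begin{itemize}
\item nothing, if $c_j<c_{j-1}$;
\item only $t_{j,c_j}$, if $c_j=c_{j-1}$;
\item a set that includes a blocker, if $c_j>c_{j-1}$.
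\end{itemize}

Suppose the cover has no further window and at most one base. Bases cover no blocker, so $c_j\leq c_{j-1}$ around the whole cycle. Thus all $c_j$ have a common value $c$, and a single base must cover all the points $t_{j,c}$. If this base comes from instance $i$, it covers $t_{2i-1,c}$ and $t_{2i,c}$, so there is an incidence. Conversely, suppose a point lies on the $c$-th line of its instance. Then its base and $W_{1,c},\ldots,W_{2K,c}$ form a cover. This proves~(2).

For~(3), one further window covers points of only two cyclically consecutive groups. In each of the other $2K-2$ groups we need $c_j<c_{j-1}$. This gives a strictly decreasing sequence of $2K-1$ integers in $[1,k]$, which is impossible for $K\geq k\geq2$.

\paragraph{\bf From parabolas to disks.}
Let $A$ exceed every leading coefficient by at least $1$, and let $R>0$. Replace each point $(x,y)$ by $(x,y')$, where $y'=(y-Ax^2)/R$. Replace each polynomial $g(x)=a_2x^2+a_1x+a_0$ by the disk
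\[
\{(X,Y):\ (A-a_2)(X^2+Y^2)+RY\leq a_1X+a_0\}.
\]
The new point lies in this disk if and only if $y+(A-a_2)y'^2\leq g(x)$. For large $R$ we have $0\leq(A-a_2)y'^2<1/4$ for all pairs, so every containment relation is preserved. For large $R$, moreover, all radii are real and all $|y'|<1$, while every center has $Y$-coordinate $-R/(2(A-a_2))<-1$. The line $Y=-1$ then separates the points from the centers.

The blocker heights and the constants $G$, $A$, and $R$ can be computed from the largest magnitudes in the construction and the smallest gap between $x$-coordinates. Apart from sorting, the construction takes linear time. \qed
\end{proof}

\begin{theorem}
Suppose that line-separable disk coverage with arbitrary disks is solvable in $T(N)$ time on instances of size at most $N$. Then Hopcroft's problem on $M$ integer points and lines is solvable
\begin{enumerate}
\item in $T(O(M^{8/7}))+O(M^{8/7}\log M)$ time, even if the algorithm handles only unweighted disks;
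\item in $T(O(M))+O(M\log M)$ time, if it handles weights $1$ and $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We use the standard decomposition by cuttings~\cite{Chazelle}, applied once in the primal plane and once in the dual plane; see~\cite[Section~2]{CZ}. For $r\leq M^{1/3}$ it takes $O(Mr\log M)$ time. It either finds an incidence or reduces the problem to $O(r^4)$ subinstances, each consisting of $O(M/r^3)$ of the input points and lines.

Take $r=\lceil M^{1/7}\rceil$. By repeating lines and subinstances, we meet the hypothesis of Lemma~\ref{lem:gadget} with $2\leq k\leq K=O(M^{4/7})$. The resulting coverage instance has size $O(M^{8/7})$. By the three properties, it has a cover by at most $2K+1$ disks if and only if there is an incidence.

(2) Apply Lemma~\ref{lem:gadget} with $K=1$ and $k=M$. Give weight $2$ to the windows and weight $1$ to the bases. By the first two properties, there is a cover of weight at most $5$ if and only if there is an incidence. \qed
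\end{proof}

\end{document}
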